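\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{^\top}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wG}{\omega_{\mathbf G}}
\newcommand{\qu}{\overline{q}}
\newcommand{\ql}{\underline{q}}
\newcommand{\Du}{\overline{D}}
\newcommand{\Dl}{\underline{D}}
\newcommand{\Mup}{\overline{M}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{Sharp convergence conditions for distributed averaging integral
frequency control under link failures}
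\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much communication distributed averaging integral control needs
to steer a nonlinear power network to its optimal dispatch. We construct one
Lyapunov function whose decrease dominates the speed of the state for every
undirected or weight-balanced communication graph. It gives necessary and
sufficient conditions for convergence and for uniform exponential convergence,
and matching upper and lower bounds on the contraction over any time interval.
For denial of service, we obtain an explicit exponential rate for every attack
that leaves a positive fraction of the time free.
\end{abstract}

\section{Introduction}

A power network has to restore its nominal frequency after each change in load,
and should share the effort at least cost. Distributed averaging integral (DAI)
control does both without a coordinator. Each unit integrates its own frequency
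error and averages its marginal cost with those of its neighbours in a
communication network.

The links of that network can fail or be jammed. They need not fail together,
and the surviving graph may never be connected. This paper asks which patterns of
failure the controller tolerates, and how much they slow it down.

\subsection{Literature review}

DAI control goes back to \citet{SDB13} and \citet{ADSJ14}. Energy-based stability
proofs for the nonlinear swing equations appear in \citet{ZMD15} and \citet{TBD16}.

Two works are closest to ours. \citet{WDM18} prove local exponential convergence
for a fixed, connected, undirected graph. They also treat denial of service (DoS)
in which all links fail together, for a fraction at most $1/\tau$ of the time.
Their result requires $\tau>1+d/c$, where $c$ is the decay rate of their Lyapunov
function and $d>0$ bounds its growth rate during an attack. They leave a finer
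treatment of partial failures open. \citet{SDF17} allow delays and switching, but
assume that the graph is undirected and connected at every instant.

Other extensions concern noise \citep{WD18}, general plants and fixed digraphs at
low gain \citep{SP21}, and nonquadratic costs \citep{JCZC22}. \citet{PTM16} show
that a disconnected graph leads to a suboptimal dispatch. That paper and
\citet{ZD18} handle unreliable links by designing different controllers.

For averaging without a physical network, sharp conditions are known.
\citet{M04} proves exponential consensus under uniform integral connectivity.
\citet{HT13} show that cut-balanced averaging always converges, with clusters
determined by the links of infinite integral weight. These arguments use the
monotonicity of the extreme states, which the coupling to the swing equations
destroys.

\subsection{Main contribution}

We keep the plant and the controller of \citet{WDM18}. The communication weights
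may be any locally integrable functions of time that are symmetric or, more
generally, balanced. On an explicit region that does not depend on these weights,
we prove the following.
\begin{enumerate}
\item Every solution has finite length and restores the frequency. All solutions
reach the optimal dispatch if and only if every cut of the communication graph has
infinite integral weight (Theorem~\ref{thm:conv}).
\item Over any interval, the worst-case relative decrease of the Lyapunov function
equals, up to constant factors, the smallest of three numbers: $1$, the length of
the interval, and the minimum cut of the integrated graph. This characterizes
uniform exponential convergence (Theorem~\ref{thm:rate}).
\item The DoS condition $\tau>1+d/c$ can be replaced by $\tau>1$, which is best
possible. For bounded symmetric weights we give closed-form rates, also under
partial failures (Theorem~\ref{thm:dos}).
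\end{enumerate}
The first two results need no dwell time, no bound on the weights and no
separation of time scales. To our knowledge they are the first necessary and
sufficient conditions for DAI control with time-varying communication. We do not
treat delays, noise or nonquadratic costs.

Several ideas are borrowed. Adding a cross-term to a shifted energy follows
\citet{SDF17} and \citet{WDM18}, although our cross-term is different. Asking that
the decrease of a function dominate the displacement is the
$\ell$-paracontractivity of \citet{BE97}. Our induction over partitions is a
nonlinear, Lyapunov-function counterpart of the induction over families of
subspaces by which \citet{GT19} bound the length of products of linear
projections. Lemma~\ref{lem:gini} adapts the sorted weighted sums of \citet{HT13}.

Section~\ref{sec:setting} describes the model. Section~\ref{sec:lyap} builds the
Lyapunov function and proves the first two results, and Section~\ref{sec:dos}
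proves the third. Section~\ref{sec:ex} gives examples and Section~\ref{sec:concl}
concludes. Technical proofs are in the Appendix.

\subsection{Notation}

Norms are Euclidean, $\one$ is the vector of ones, and $\Pi=I-\frac1n\one\one\T$.
The second smallest eigenvalue of a symmetric matrix is $\lambda_2$. A
\emph{constant} is a positive number that depends only on the power network, the
demand, the costs and the margin $\rho$ below. It never depends on the
communication weights, the time or the state. The letter $C$ denotes a constant
that may change between occurrences. We write $a\lesssim b$ for $a\le Cb$, and
$a\asymp b$ for $a\lesssim b\lesssim a$. Lipschitz means globally Lipschitz.

\section{Setting}\label{sec:setting}

The power network is a connected graph with $n\ge2$ buses, $m$ lossless lines and
incidence matrix $\cB$. The centred angles $\delta\in\one^\perp$ and the frequency
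deviations $\omega\in\R^n$ obey
\begin{equation}\label{e:swing}
\dot\delta=\Pi\omega,\qquad
M\dot\omega=-D\omega-\cB\Gamma\sin(\cB\T\delta)+u-P .
\end{equation}
Here $u$ is the input and $P$ is the constant demand. The matrices
$\Gamma=\diag(\gamma_k)$ and $D=\diag(D_i)$ are positive definite. The inertia
$M=\diag(M_i)$ is positive at the generators $\mathbf G$ and zero at the loads, so
the load rows of \eqref{e:swing} are algebraic.

\subsection{Control goal}

Let $Q=\diag(q_i)>0$. Among inputs with $\one\T u=\one\T P$, the cost
$\frac12u\T Qu$ is least at $\bar\xi=Q^{-1}\one\one\T P/(\one\T Q^{-1}\one)$. The
goal is $\omega\to0$ and $u\to\bar\xi$. We write $\ql,\qu$ for the smallest and
largest $q_i$, and define $\Dl,\Du,\Mup$ in the same way.

\begin{assumption}[Feasibility]\label{a:feas}
There are $\rho\in(0,\frac\pi2)$ and $\bar\delta\in\one^\perp$ such that
$\bar\eta:=\cB\T\bar\delta$ satisfies $\cB\Gamma\sin\bar\eta=\bar\xi-P$ and
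$|\bar\eta_k|<\frac\pi2-\rho$ for all $k$.
\end{assumption}

\subsection{Controller with time-varying communication}

The DAI controller is
\begin{equation}\label{e:dai}
\dot\xi=-L(t)Q\xi-Q^{-1}\omega,\qquad u=\xi,
\end{equation}
where $L$ is the Laplacian defined by $(Lz)_i=\sum_{j\ne i}a_{ij}(z_i-z_j)$.

\begin{assumption}[Communication]\label{a:comm}
The weights $a_{ij}:[0,\infty)\to[0,\infty)$ are locally integrable and
\emph{balanced}: $\sum_ja_{ij}(t)=\sum_ja_{ji}(t)$ for all $i$ and $t$.
\end{assumption}

Both assumptions hold from here on. Undirected graphs are balanced. For a balanced
Laplacian, $\one\T L=0$ and
\begin{equation}\label{e:J}
z\T Lz=\tfrac12\sum_{i,j}a_{ij}(z_i-z_j)^2,\qquad
\|Lz\|\le J_L(z):=\sum_{i,j}a_{ij}|z_i-z_j| .
\end{equation}
A \emph{cut} is a nonempty proper subset $\cA$ of the buses. By balance, it is
crossed by the same total weight in both directions. For $0\le s<t\le\infty$ let
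\[
\mu_\cA(s,t)=\int_s^t\sum_{i\in\cA,\,j\notin\cA}a_{ij},\qquad
\mu(s,t)=\min_\cA\mu_\cA(s,t),\qquad
g(s,t)=\min\{1,\ t-s,\ \mu(s,t)\}.
\]

\section{A common strictly decreasing Lyapunov function}\label{sec:lyap}

When the graph is disconnected, the closed loop has a continuum of equilibria. We
attach an energy to each of them, combine these energies into one function, and
then read off the convergence results.

\subsection{Energy functions}

Let $\varphi$ be the $C^1$ function that equals $\sin$ on
$[\rho-\frac\pi2,\frac\pi2-\rho]$ and is affine on each side of this interval.
Then $\sin\rho\le\varphi'\le1$. For $y\in\R^n$ put
\[
F(y)=\sum_{k=1}^m\gamma_k\int_{\bar\eta_k}^{\bar\eta_k+(\cB\T y)_k}
\big(\varphi(z)-\sin\bar\eta_k\big)\,dz .
\]
This function is $C^2$ and invariant under shifts along $\one$. Moreover
$\nu_1\Pi\le\nabla^2F\le\nu_2\Pi$, with $\nu_1=\lambda_2(\cB\Gamma\cB\T)\sin\rho$
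and $\nu_2=\lambda_{\max}(\cB\Gamma\cB\T)$. Define
\[
y=\delta-\bar\delta,\qquad v=\xi-\bar\xi,\qquad p=Qv,\qquad r=v-\nabla F(y).
\]
Thus $p$ is the error in marginal cost and $r$ is the power mismatch. With
$\varphi$ in place of $\sin$, the closed loop is
\begin{equation}\label{e:sys}
\dot y=\Pi\omega,\qquad M\dot\omega=-D\omega+r,\qquad \dot v=-Lp-Q^{-1}\omega .
\end{equation}
Its state is $x=(y,\wG,v)$ with $y\in\one^\perp$. At a load $\omega_i=r_i/D_i$,
so $\|\omega\|\lesssim\|x\|$ and bounds on $x$ cover the load frequencies too.

We write \eqref{e:sys} as $\dot x=f_L(x)$. The field $f_L$ is Lipschitz with
modulus $C(1+\|L\|)$, so absolutely continuous solutions exist and are unique,
forwards and backwards in time. By \eqref{e:J},
\begin{equation}\label{e:S}
\|f_L(x)\|\lesssim S_L(x):=\|\omega\|+\|r\|+J_L(p).
\end{equation}

For $w\in\one^\perp$, strong convexity gives a unique $y^w\in\one^\perp$ with
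$\nabla F(y^w)=w$, and $y^w$ is Lipschitz in $w$. The points $x^w=(y^w,0,w)$ are
exactly the states with $\omega=r=0$. The optimal one is $x^0=0$. Set
\[
W(x;w)=F(y)-F(y^w)-w\T(y-y^w)+\tfrac12\omega\T M\omega+\tfrac12(v-w)\T Q(v-w),
\]
and $W(x)=W(x;0)$. The Hessian bounds give $W(x;w)\asymp\|x-x^w\|^2$ and
$\|\nabla_xW(x;w)\|\lesssim\|x-x^w\|$. Hence $\sqrt{W(\cdot\,;w)}$ is Lipschitz,
uniformly in $w$. Along \eqref{e:sys},
\begin{equation}\label{e:Wdot}
\dot W(x;w)=-\omega\T D\omega-(p-Qw)\T Lp .
\end{equation}
In particular $\dot W(x)\le0$, so the following neighbourhood of $0$ is forward
invariant:
\[
\Omega=\{x:W(x)<W^*\},\qquad
W^*=\min_{k,\pm}\ \gamma_k\int_{\bar\eta_k}^{\pm(\pi/2-\rho)}
(\sin z-\sin\bar\eta_k)\,dz>0 .
\]
In $\Omega$ each term of $F$ is below $W^*$, which forces
$|(\cB\T\delta)_k|<\frac\pi2-\rho$. Therefore \emph{the solutions of \eqref{e:sys}
that start in $\Omega$ are those of the original system
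\eqref{e:swing}--\eqref{e:dai}}. We may thus analyse \eqref{e:sys} on the whole
space.

The derivative \eqref{e:Wdot} contains no term in $r$. To create one, define
$e=e(x)\in\R^n$ by
\begin{equation}\label{e:e}
Q^{-1}e+\nabla F(y+e)=v .
\end{equation}
This is the further angle displacement that would remove the mismatch if the
controllers stopped communicating. Put $\chi=1+1/(\nu_1\ql)$.

\begin{lemma}\label{lem:e}
Equation \eqref{e:e} defines a unique map $e$, which is $C^1$ and Lipschitz.
Furthermore:
\begin{enumerate}
\item[(a)] $e\T r\ge e\T Q^{-1}e$, $\ \|r\|^2\lesssim e\T r$, and $\|e\|\le\qu\|r\|$;
\item[(b)] $|e\T M\omega|\le(\qu\Mup)^{1/2}\,W(x;w)$ for all $w\in\one^\perp$;
\item[(c)] $\dot e=-\omega-K^{-1}Lp$ along \eqref{e:sys}, where
$K=Q^{-1}+\nabla^2F(y+e)$ and $\|K^{-1}\|\le\qu$;
\item[(d)] $W(x)\le\frac12\omega\T M\omega+(1+\chi)\,e\T r+(\chi/\ql)\|\Pi p\|^2$.
\end{enumerate}
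\end{lemma}

The proof is in the Appendix. Given $\ell\ge0$, we set
\begin{equation}\label{e:H}
H(x;w)=W(x;w)-\epsilon\,e\T M\omega,\qquad
\epsilon=\frac{\Dl}{2\Mup+\qu\Du^2+\qu\Mup\sqrt{\ell\Dl}} .
\end{equation}

\begin{lemma}\label{lem:H}
We have $\frac12W(x;w)\le H(x;w)\le\frac32W(x;w)$. If $L$ is symmetric,
$\lambda_{\max}(L)\le\ell$ and $LQw=0$, then
\[
\dot H(x;w)\le-\tfrac12\Psi,\qquad \Psi:=\Dl\|\omega\|^2+\epsilon\,e\T r+p\T Lp .
\]
\end{lemma}

\begin{proof}
Since $2\Mup+\qu\Du^2\ge2\Du(\qu\Mup)^{1/2}$, we have
$\epsilon(\qu\Mup)^{1/2}\le\frac12$. The first claim follows from
Lemma~\ref{lem:e}(b). By \eqref{e:Wdot} and Lemma~\ref{lem:e}(c),
\[
\dot H=-\omega\T D\omega-p\T Lp-\epsilon e\T r+\epsilon e\T D\omega
+\epsilon\omega\T M\omega+\epsilon\omega\T MK^{-1}Lp .
\]
Young's inequality, Lemma~\ref{lem:e}(a) and $\|Lp\|^2\le\ell\,p\T Lp$ give
\[
e\T D\omega\le\tfrac12e\T r+\tfrac12\qu\Du^2\|\omega\|^2,\qquad
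\epsilon\omega\T MK^{-1}Lp\le\tfrac12p\T Lp
+\tfrac12\ell(\epsilon\qu\Mup)^2\|\omega\|^2 .
\]
The positive terms in $\|\omega\|^2$ therefore have total coefficient at most
$\frac12\Dl(a+b^2)$, where $a=\epsilon(2\Mup+\qu\Du^2)/\Dl$ and
$b=\epsilon\qu\Mup\sqrt{\ell/\Dl}$. As $a+b=1$, this is at most $\frac12\Dl$.
\end{proof}

\subsection{Construction and derivative of the Lyapunov function}

For a Lipschitz function $V$, let
\[
\partial_LV(x)=\limsup_{\vartheta\downarrow0}
\frac{V(x+\vartheta f_L(x))-V(x)}{\vartheta}.
\]
Along a solution, $V(x(t))$ is locally absolutely continuous, with derivative
$\partial_{L(t)}V(x(t))$ almost everywhere. The operator $\partial_L$ is
subadditive and positively homogeneous. We use two more rules, both immediate from
the definition and \eqref{e:J}.
\begin{itemize}
\item[(R1)] If $V\le V'$ everywhere and $V(x)=V'(x)$, then
$\partial_LV(x)\le\partial_LV'(x)$.
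\item[(R2)] If $V$ is $A$-Lipschitz, then
$\partial_{L'+L''}V\le\partial_{L'}V+AJ_{L''}(p)$.
\end{itemize}

Let $\cP$ be a partition of the buses, and write $i\sim j$ if $i$ and $j$ lie in
the same block. The \emph{rank} $\rk\cP$ is $n$ minus the number of blocks. We
write $\cR\prec\cP$ if $\cR$ strictly refines $\cP$, and $\cO$ for the partition
into singletons. A Laplacian is \emph{supported in} $\cP$ if it is balanced and
$a_{ij}=0$ unless $i\sim j$. Define
\begin{align*}
E_\cP&=\{w\in\one^\perp:\ q_iw_i=q_jw_j\text{ whenever }i\sim j\},&
d_\cP(x)&=\min_{w\in E_\cP}\sqrt{W(x;w)},\\
h_\cP(x)&=\|\wG\|+\|r\|+\max_{i\sim j}|p_i-p_j|,&
G_\cP(x)&=\sum_{i<j,\ i\sim j}\frac{|p_i-p_j|}{q_iq_j}.
\end{align*}
Both $d_\cP$ and $h_\cP$ measure the distance to the equilibria at which marginal
costs agree within each block. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:d}
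The function $d_\cP$ is Lipschitz and $d_\cP\asymp h_\cP$. If $L$ is supported in
$\cP$ and $d_\cP(x)>0$, then
\[
\partial_Ld_\cP\le-\frac{\Dl\|\omega\|^2+p\T Lp}{2d_\cP}.
\]
\end{lemma}

\begin{lemma}\label{lem:gini}
If $L$ is supported in $\cP$, then $\partial_LG_\cP\le-J_L(p)/\qu+C\|\omega\|$.
\end{lemma}

The dissipation in Lemma~\ref{lem:d} is quadratic in the differences $p_i-p_j$,
whereas the motion they cause is linear. The central step is to close this gap.

\begin{proposition}\label{prop:V}
For every partition $\cP$ there is a Lipschitz function $V_\cP\asymp h_\cP$ such
that $\partial_LV_\cP(x)\le-S_L(x)$ for all $x$ and all $L$ supported in $\cP$.
\end{proposition}

\begin{proof}
If $h_\cP(x)=0$, then $S_L(x)=0$ and $f_L(x)=0$, and the inequality holds for any
function. So we check it only where $h_\cP(x)>0$. We use induction on $k=\rk\cP$.

\emph{Rank zero.} Here $\cP=\cO$ and $L=0$. Take $\ell=0$ in \eqref{e:H} and put
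\[
H_\cO=\min_{w\in\one^\perp}H(\cdot\,;w)=d_\cO^2-\epsilon e\T M\omega .
\]
By Lemma~\ref{lem:H}, $H_\cO\asymp d_\cO^2$. The maps $d_\cO$, $e$ and $M\omega$
are Lipschitz, and bounded in norm by $Cd_\cO$ by Lemmas~\ref{lem:e}(a)
and~\ref{lem:d}. Hence
\[
|H_\cO(x)-H_\cO(x')|\lesssim\big(d_\cO(x)+d_\cO(x')\big)\|x-x'\|,
\]
which shows that $\sqrt{H_\cO}$ is Lipschitz. By (R1) and Lemma~\ref{lem:H},
$\partial_0\sqrt{H_\cO}\le-\Psi/(4\sqrt{H_\cO})$. Now $S_0^2\lesssim\Psi$ by
Lemma~\ref{lem:e}(a), while $\sqrt{H_\cO}\lesssim h_\cO\le S_0$. A constant
multiple of $\sqrt{H_\cO}$ therefore serves as $V_\cO$.

\emph{The candidate for rank $k\ge1$.} Write $d=d_\cP$. Choose a constant $A\ge1$
such that $d\le Ah_\cP$ and, for all $\cR\prec\cP$, the function $V_\cR$ is
$A$-Lipschitz with $h_\cR/A\le V_\cR\le Ah_\cR$. Put
\[
\sigma_j=(8A^2)^{j-k}\quad(0\le j\le k),\qquad Z=\zeta\,(2A\qu\,G_\cP+V_\cO).
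\]
Since $G_\cP+V_\cO\lesssim d$, we can fix $\zeta\in(0,1]$ so that
$0\le Z\le\sigma_0d$. By (R2),
$\partial_LV_\cO\le-\|\omega\|-\|r\|+AJ_L(p)$. Together with
Lemma~\ref{lem:gini}, this gives a constant $C_1$ such that
\begin{equation}\label{e:Z}
\partial_LZ\le-\zeta S_L+C_1\|\omega\|
\end{equation}
for all $L$ supported in $\cP$. With a constant $N\ge2$ to be chosen, define
\begin{equation}\label{e:U}
U=Nd+\min\Big\{Z,\ \min_{\cR\prec\cP}\big(V_\cR-\sigma_{\rk\cR}\,d\big)\Big\}.
\end{equation}
This function is Lipschitz, and $(N-1)d\le U\le(N+1)d$. Fix $L$ supported in $\cP$
and $x$ with $d(x)>0$. By (R1), it suffices to differentiate one branch of
\eqref{e:U} that attains the minimum at $x$.

\emph{Case 1: the minimum is attained by $Z$.} Then $V_\cO-\sigma_0d\ge Z\ge0$, so
$S_L\ge h_\cO\ge\sigma_0d/A$. By \eqref{e:Z} and Lemma~\ref{lem:d},
\[
\partial_LU\le-\zeta S_L+C_1\|\omega\|-\frac{N\Dl\|\omega\|^2}{2d}
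\le-\zeta S_L+\frac{C_1^2d}{2N\Dl}\le-\frac\zeta2S_L ,
\]
provided that $N\ge AC_1^2/(\zeta\sigma_0\Dl)$.

\emph{Case 2: the minimum is attained by some $\cR\prec\cP$ of rank $j$.} We first
show that
\begin{equation}\label{e:gap}
|p_i-p_l|\ge\sigma_0d\quad
\text{if $i,l$ share a block of $\cP$ but not a block of $\cR$.}
\end{equation}
Comparison with $Z$ gives $V_\cR\le\sigma_jd+Z\le2\sigma_jd$, and so
$h_\cR\le2A\sigma_jd$. Let $\cR'$ be obtained from $\cR$ by merging the blocks of
$i$ and $l$. It has rank $j+1$. If $\cR'\prec\cP$, minimality gives
$V_{\cR'}-\sigma_{j+1}d\ge V_\cR-\sigma_jd\ge-\sigma_jd$, and hence
\[
h_{\cR'}\ge(\sigma_{j+1}-\sigma_j)\,d/A\ge7A\sigma_jd .
\]
If $\cR'=\cP$, then $j+1=k$ and $h_{\cR'}\ge d/A=8A\sigma_jd$. The triangle
inequality gives $h_{\cR'}\le2h_\cR+|p_i-p_l|$. In both situations
$|p_i-p_l|\ge3A\sigma_jd$, which proves \eqref{e:gap}.

Balanced weights form a circulation, so they are a nonnegative combination of
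simple directed cycles in their support. (An undirected link is a cycle of length
two.) Write $L=L'+L''$, where $L'$ collects the cycles that lie inside a block of
$\cR$. Then $L'$ is supported in $\cR$. Each cycle in $L''$ has at most $n$ arcs,
and by \eqref{e:gap} the largest difference of $p$ across one of them is at least
$\sigma_0d$. Applying \eqref{e:J} to each cycle yields
\[
p\T Lp\ge p\T L''p\ge\frac{\sigma_0d}{2n}\,J_{L''}(p).
\]
The active branch is $V_\cR+(N-\sigma_j)d$. By (R2), the induction hypothesis and
Lemma~\ref{lem:d},
\[
\partial_LU\le-S_{L'}+AJ_{L''}(p)-\frac{(N-1)\sigma_0}{4n}J_{L''}(p)
\le-S_{L'}-J_{L''}(p)=-S_L ,
\]
provided that $N\ge1+4n(A+1)/\sigma_0$.

Neither condition on $N$ involves $x$ or $L$. Choosing $N$ to satisfy both, we may
take $V_\cP=2U/\zeta$.
\end{proof}

From now on $V$ denotes $V_\cP$ for the partition with a single block. For this
partition $E_\cP=\{0\}$, so
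\begin{equation}\label{e:Vsize}
V(x)\asymp\|x\|\asymp h_\cO(x)+\max_{i,j}|p_i-p_j| .
\end{equation}
Every balanced Laplacian is supported in this partition. Hence, along every
solution,
\begin{equation}\label{e:key}
V(x(s))-V(x(t))\ge\int_s^tS_{L(t')}(x(t'))\,dt'\qquad(0\le s\le t).
\end{equation}

\subsection{Convergence to the equilibrium}

Inequality \eqref{e:key} gives the sufficient conditions. The necessary ones come
from solutions that move slowly.

\begin{lemma}\label{lem:slow}
Let $s\ge0$.
\begin{enumerate}
\item[(a)] For each cut $\cA$ there are arbitrarily small states $x(s)\ne0$ such
that $\|x(t)-x(s)\|\lesssim\mu_\cA(s,t)\|x(s)\|$ for all $t>s$.
\item[(b)] There are arbitrarily small states $x(s)\ne0$ such that
$\|x(t)-x(s)\|\lesssim(t-s)\|x(s)\|$ for all $t>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\cP=\{\cA,\cA^c\}$ the space $E_\cP$ is a line. Take $x(s)=x^w$ with
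$w\in E_\cP\setminus\{0\}$. By \eqref{e:Wdot} and \eqref{e:J},
\[
\dot W(x;w)\le-(p-Qw)\T LQw\le\|p-Qw\|\,J_L(Qw)
\lesssim\sqrt{W(x;w)}\ \|w\|\sum_{i\in\cA,\,j\notin\cA}a_{ij}.
\]
Integration gives $\sqrt{W(x(t);w)}\lesssim\mu_\cA(s,t)\|w\|$.

(b) Take $x(s)=(0,0,zQ^{-1}\one)$ with $z\ne0$. Since $W$ does not increase,
$\|x(t)\|\lesssim|z|$. Thus $\omega$, $\dot y$ and $\dot\omega_{\mathbf G}$ have
norm at most $C|z|$. The vector $\tilde p=p-z\one$ vanishes at time $s$, and
\[
\tfrac{d}{dt}\,\tfrac12\tilde p\T Q^{-1}\tilde p
=-\tilde p\T L\tilde p-\tilde p\T Q^{-1}\omega\le C|z|\,\|\tilde p\| .
\]
Hence $\|\tilde p(t)\|\lesssim(t-s)|z|$, which bounds the change in $v$.
\end{proof}

\begin{theorem}\label{thm:conv}
Under Assumptions~\ref{a:feas} and~\ref{a:comm}, every solution of
\eqref{e:swing}--\eqref{e:dai} with $x(0)\in\Omega$ satisfies
\[
\int_0^\infty\big(\|\dot x\|+\|\omega\|\big)\,dt\le C\|x(0)\|,
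\]
with $C$ independent of the communication weights. The solution converges,
$\omega\to0$, and $q_i\xi_i-q_j\xi_j\to0$ whenever $\int_0^\infty a_{ij}=\infty$.

If $\mu(0,\infty)=\infty$, all these solutions converge to the optimal equilibrium
$(\bar\delta,0,\bar\xi)$. If $\mu(0,\infty)<\infty$, every neighbourhood of that
equilibrium contains an initial state whose solution does not.
\end{theorem}

\begin{proof}
The integral bound follows from \eqref{e:S}, \eqref{e:Vsize} and \eqref{e:key}.
Hence $x$ converges, and so do $\omega$, $r$ and $p$. Since $S_L$ is integrable,
$\omega$ and $r$ tend to zero, and so does $p_i-p_j=q_i\xi_i-q_j\xi_j$ whenever
$\int_0^\infty a_{ij}=\infty$. If $\mu(0,\infty)=\infty$, such a pair crosses
every cut. Then all differences $p_i-p_j$ tend to zero, and $x\to0$ by
\eqref{e:Vsize}.

Suppose instead that $\mu_\cA(0,\infty)<\infty$ for some cut $\cA$. Fix $s$ so
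large that the solutions of Lemma~\ref{lem:slow}(a) satisfy
$\|x(t)-x(s)\|\le\frac12\|x(s)\|$ for all $t\ge s$. They do not tend to zero.
Continue them backwards to time $0$. By Gr\"onwall's inequality,
$\|x(0)\|\le\|x(s)\|\exp\big(C\int_0^s(1+\|L\|)\big)$, so $x(0)$ can be made
arbitrarily small.
\end{proof}

For the rate, define the worst-case contraction factor and the accumulated
connectivity by
\[
\theta(s,t)=\sup_{x(s)\in\Omega\setminus\{0\}}\frac{V(x(t))}{V(x(s))},\qquad
\Lambda(s,t)=\sup_{s=t_0<\dots<t_k=t}\ \sum_{i=1}^kg(t_{i-1},t_i).
\]

\begin{theorem}\label{thm:rate}
Under Assumption~\ref{a:feas} there are constants $\alpha,\beta_1,\beta_2$ such
that, for all weights satisfying Assumption~\ref{a:comm} and all $0\le s<t<\infty$,
\begin{equation}\label{e:two}
\beta_1\,g(s,t)\ \le\ 1-\theta(s,t)\ \le\ \beta_2\,g(s,t).
\end{equation}
Every solution of \eqref{e:swing}--\eqref{e:dai} with $x(s)\in\Omega$ therefore
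satisfies
\begin{equation}\label{e:clock}
\|x(t)\|\le\alpha\,\mathrm e^{-\beta_1\Lambda(s,t)}\|x(s)\| .
\end{equation}
The optimal equilibrium is locally exponentially stable, uniformly in the initial
time, if and only if there are $T,\mu_0>0$ with
\begin{equation}\label{e:pe}
\mu(s,s+T)\ge\mu_0\quad\text{for all }s\ge0 .
\end{equation}
In that case the exponential estimate holds on all of $\Omega$.
\end{theorem}

\begin{proof}
\emph{Guaranteed decrease.} Let $\Delta=V(x(s))-V(x(t))\ge0$. We may assume
$g(s,t)>0$. By \eqref{e:S} and \eqref{e:key}, the solution stays within $C\Delta$
of $x(s)$ throughout $[s,t]$. As $h_\cO$ is Lipschitz and $h_\cO\le S_L$,
inequality \eqref{e:key} gives
\[
\Delta\ge(t-s)\big(h_\cO(x(s))-C\Delta\big).
\]
Sort the entries of $p(s)$, let $b$ be the largest gap between consecutive
entries, and cut the buses at that gap. Across this cut,
$|p_i-p_j|\ge b-C\Delta$ throughout $[s,t]$. Keeping only these terms of $J_L$ in
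\eqref{e:key} gives
\[
\Delta\ge\mu(s,t)\,(b-C\Delta).
\]
(This is trivial if $b\le C\Delta$.) By \eqref{e:Vsize} and the last two displays,
\[
V(x(s))\lesssim h_\cO(x(s))+(n-1)b\lesssim\Delta/g(s,t).
\]
This is the left inequality in \eqref{e:two}. Applying it on each piece of a
subdivision, and using \eqref{e:Vsize}, proves \eqref{e:clock}.

\emph{No faster decrease.} Since $V$ is Lipschitz and $V\asymp\|x\|$,
\[
1-\frac{V(x(t))}{V(x(s))}\lesssim\frac{\|x(t)-x(s)\|}{\|x(s)\|}.
\]
Lemma~\ref{lem:slow}(a), for a minimum cut, gives $1-\theta\lesssim\mu(s,t)$.
Lemma~\ref{lem:slow}(b) gives $1-\theta\lesssim t-s$. Also $1-\theta\le1$. This
proves the right inequality in \eqref{e:two}. Because the states used are
arbitrarily small, it remains true if $\Omega$ is replaced by any smaller
neighbourhood of $0$.

\emph{Uniform exponential stability.} Under \eqref{e:pe} we have
$\Lambda(s,t)\ge\lfloor(t-s)/T\rfloor\min\{1,T,\mu_0\}$, and \eqref{e:clock}
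applies. Conversely, uniform exponential stability gives a $T$ such that
$V(x(s+T))\le\frac12V(x(s))$ for all $s$ and all small $x(s)$. The previous step
then yields $\mu(s,s+T)\ge1/(2\beta_2)$.
\end{proof}

\begin{remark}[Size of the constants]
For a fixed connected graph \eqref{e:pe} holds, and we recover Theorem~1 of
\citet{WDM18}. The constants produced by our induction are uniform over all
communication patterns, but they deteriorate quickly with $n$. The next section
gives explicit constants when the weights are bounded.
\end{remark}

\section{Explicit convergence bounds under DoS}\label{sec:dos}

\subsection{Total and partial interruptions}

In this section $L(t)$ is symmetric and $\lambda_{\max}(L(t))\le\ell$. If links
drop out of an undirected nominal graph with Laplacian $L_0$, one can take
$\ell=\lambda_{\max}(L_0)$.

In a \emph{total} DoS attack, $L_0$ is connected, and $L(t)$ equals $0$ while the
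attack is active and $L_0$ otherwise. Let $|\Xi(t)|$ be the time spent under attack
in $[0,t]$. As in \citet{DT15} and \citet{WDM18}, the attack is limited by
\begin{equation}\label{e:dos}
|\Xi(t)|\le\kappa+t/\tau\quad\text{for all }t\ge0,
\end{equation}
with $\kappa>0$. In a \emph{partial} attack, links fail separately. We then ask
only that, for some $T,\lambda>0$,
\begin{equation}\label{e:partial}
\lambda_2\Big(\int_s^{s+T}L(t)\,dt\Big)\ge\lambda\quad\text{for all }s\ge0 .
\end{equation}

\subsection{Exponential convergence for every duty cycle}

With $\epsilon$ as in \eqref{e:H}, put
\[
c(z)=\frac13\min\Big\{\frac{\epsilon}{1+\chi},\ \frac{\ql z}{\chi}\Big\},\qquad
k_0=\qu^2\ell+\frac1{\Dl},\qquad
R=\frac{3(1+\chi)}{\epsilon T}+\frac{6\chi(1+\ell k_0T^2)}{\ql\lambda}.
\]
We state the bounds for the energy $W(x)\asymp\|x\|^2$.

\begin{theorem}\label{thm:dos}
Let Assumptions~\ref{a:feas} and~\ref{a:comm} hold, with $L(t)$ symmetric and
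$\lambda_{\max}(L(t))\le\ell$. Every solution of \eqref{e:swing}--\eqref{e:dai}
with $x(0)\in\Omega$ satisfies
\begin{equation}\label{e:inst}
W(x(t))\le3\exp\Big(-\int_0^tc\big(\lambda_2(L(s))\big)\,ds\Big)W(x(0)).
\end{equation}
In particular, under a total attack obeying \eqref{e:dos} with any $\tau>1$,
\begin{equation}\label{e:total}
W(x(t))\le3\,\mathrm e^{c_0\kappa}\,\mathrm e^{-c_0(1-1/\tau)t}\,W(x(0)),
\qquad c_0=c(\lambda_2(L_0))>0 .
\end{equation}
Under a partial attack obeying \eqref{e:partial},
\begin{equation}\label{e:joint}
W(x(t))\le3\,(1+1/R)^{-\lfloor t/T\rfloor}\,W(x(0)).
\end{equation}
\end{theorem}

\begin{proof}
Write $H(t)=H(x(t);0)$. Since $\epsilon\Mup\le\Dl$, Lemma~\ref{lem:e}(d) gives
\begin{equation}\label{e:Wup}
W\le\frac{1+\chi}{\epsilon}\big(\Dl\|\omega\|^2+\epsilon e\T r\big)
+\frac{\chi}{\ql}\|\Pi p\|^2 .
\end{equation}
Together with $p\T Lp\ge\lambda_2(L)\|\Pi p\|^2$, this shows that
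$\Psi\ge3c(\lambda_2(L))W$. By Lemma~\ref{lem:H},
$\dot H\le-c(\lambda_2(L))H$ and $\frac12W\le H\le\frac32W$. This proves
\eqref{e:inst}. Under a total attack, the integral in \eqref{e:inst} equals
$c_0(t-|\Xi(t)|)$, and \eqref{e:total} follows.

Now assume \eqref{e:partial}. Fix $s$ and put
$\Delta=\frac12\int_s^{s+T}\Psi\le H(s)-H(s+T)$. From $\dot p=-QLp-\omega$ and the
Cauchy--Schwarz inequality, $\|\dot p\|^2\le k_0\Psi$. Thus
$\|p(t)-p(t')\|^2\le2k_0T\Delta$ for $t,t'\in[s,s+T]$. Splitting
$p(t)=p(t')+(p(t)-p(t'))$, we obtain
\[
\lambda\|\Pi p(t)\|^2\le\int_s^{s+T}p(t)\T L(t')\,p(t)\,dt'
\le4\Delta+4\ell k_0T^2\Delta .
\]
Insert this in \eqref{e:Wup} and integrate over $[s,s+T]$. As $H$ is
nonincreasing,
\[
H(s+T)\le\frac{3}{2T}\int_s^{s+T}W\le R\Delta\le R\big(H(s)-H(s+T)\big).
\]
Iterating from $s=0$ gives \eqref{e:joint}.
\end{proof}

\begin{remark}[Sharpness]
For $\tau=1$, condition \eqref{e:dos} admits a permanent attack, and optimality is
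lost by Theorem~\ref{thm:conv}. The factor $1-1/\tau$ is also of the right order.
Let the attack occupy the first fraction $1/\tau$ of each period of length
$\kappa$. Then \eqref{e:dos} holds and $\mu(0,t)\le\mu_*(1-1/\tau)t$, where
$\mu_*$ is the minimum cut weight of $L_0$. By \eqref{e:two},
$\theta(0,t)\ge\frac12$ at $t=1/(2\beta_2\mu_*(1-1/\tau))$. So any estimate
$\|x(t)\|\le\alpha'\mathrm e^{-\beta't}\|x(0)\|$ on $\Omega$ must have
$\beta'\lesssim\mu_*(1-1/\tau)\log(C\alpha')$.
\end{remark}

\section{Examples}\label{sec:ex}

\emph{The four-bus case study.} The example of \citet{WDM18} has $D=I$,
$\Mup=3.26$, $\ql=0.5$ and $\qu=1.5$. The grid is a star with all $\gamma_k>21$,
and the total demand is $0.96$. Hence $\rho=0.1$ is admissible, $\nu_1>2$ and
$\chi<2$. The communication graph is a triangle with a pendant node, with
Laplacian eigenvalues $0,1,3,4$. So $\epsilon=1/17.8$ and $c_0>6.2\times10^{-3}$.
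For $\tau=1.5$, estimate \eqref{e:total} makes $\|x\|$ decay at a rate above
$10^{-3}$. The corresponding values reported in that paper are
$4.120\times10^{-4}$ and $1.291\times10^{-4}$.

\emph{Vanishing communication.} Activate the links of an undirected spanning tree
one at a time, in cyclic order and with unit weight, on the intervals
$[k^2,k^2+1)$, $k=0,1,\dots$. The fraction of time with any communication tends to
zero, and for $n\ge3$ the graph is never connected. Still,
$\Lambda(0,t)\ge\lfloor\sqrt t/(n-1)\rfloor$, so \eqref{e:clock} gives
$\|x(t)\|\lesssim\exp(-\beta_1\sqrt t/(n-1))\|x(0)\|$.

\emph{Balance cannot be dropped.} Take two generators joined by one line, with
$M=I$, $\gamma_1=1$, $P=0$, $Q=\diag(\frac12,1)$ and $a_{12}=2$. In the limit
$D=0$, $a_{21}=0$, the linearization in terms of $\eta=\delta_1-\delta_2$ is
\[
\dot\eta=\omega_1-\omega_2,\quad\dot\omega_1=-\eta+2p_1,\quad
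\dot\omega_2=\eta+p_2,\quad\dot p_1=p_2-p_1-\omega_1,\quad\dot p_2=-\omega_2 .
\]
Its characteristic polynomial is $z^5+z^4+5z^3+3z^2+5z+3$. The first column of the
Routh table is $1,1,2,2,-1,3$, so two roots have positive real part. They stay in
the right half-plane for small $D>0$ and $a_{21}>0$. A fixed, strongly connected
but unbalanced graph can therefore make the optimal equilibrium unstable.

\section{Conclusions}\label{sec:concl}

For balanced communication, convergence of DAI control near a secure operating
point is governed by the cuts of the time-integrated graph. Divergence of every cut
is equivalent to convergence to the optimal dispatch. A uniform lower bound on the
cuts over windows of fixed length is equivalent to uniform exponential convergence.
The frequency is restored in all cases, with an integral error bound that no
pattern of balanced failures can break.

We have not determined whether the constants of Theorem~\ref{thm:rate} can be made
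polynomial in $n$. Extensions to delays, to turbine dynamics and to general convex
costs also remain to be studied.

\appendix
\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:e}]
Fix $x$ and $w$, and for $z\in\R^n$ let
\[
\Phi_w(z)=F(y+z)-F(y^w)-w\T(y+z-y^w)+\tfrac12(v-Q^{-1}z-w)\T Q(v-Q^{-1}z-w).
\]
Then $\Phi_w\ge0$ and $W(x;w)=\Phi_w(0)+\frac12\omega\T M\omega$. The gradient
$\nabla\Phi_w(z)=Q^{-1}z+\nabla F(y+z)-v$ does not depend on $w$, and the Hessian
lies between $Q^{-1}$ and $(1/\ql+\nu_2)I$. So \eqref{e:e} has a unique solution,
the minimizer of $\Phi_w$. By the implicit function theorem $e$ is $C^1$. Its
partial derivatives, $K^{-1}$ in $v$ and $-K^{-1}\nabla^2F(y+e)$ in $y$, are
bounded.

(a) We have $r=\nabla\Phi_w(e)-\nabla\Phi_w(0)=\tilde Ke$, where $\tilde K$ is the
mean of the Hessian over the segment from $0$ to $e$. The claims follow from
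$Q^{-1}\le\tilde K\le(1/\ql+\nu_2)I$.

(b) Strong convexity gives
$\Phi_w(0)\ge\Phi_w(e)+\frac12e\T Q^{-1}e\ge\frac12e\T Q^{-1}e$. Therefore
\[
|e\T M\omega|\le(\qu\Mup)^{1/2}\cdot\tfrac12\big(e\T Q^{-1}e+\omega\T M\omega\big)
\le(\qu\Mup)^{1/2}\,W(x;w).
\]

(c) Differentiating \eqref{e:e} along \eqref{e:sys} gives
$K\dot e+\nabla^2F(y+e)\,\omega=-Lp-Q^{-1}\omega$, that is,
$K(\dot e+\omega)=-Lp$.

(d) Let $\hat v=v-Q^{-1}e=\nabla F(y+e)\in\one^\perp$. Strong convexity of $F$ on
$\one^\perp$ gives $F(y+e)\le\|\hat v\|^2/(2\nu_1)$, so
$\Phi_0(e)\le\frac\chi2\hat v\T Q\hat v$. Next,
$\hat v\T Q\hat v=\hat v\T(\Pi p-e)$. By the Cauchy--Schwarz inequality and (a),
\[
\hat v\T Q\hat v\le(\Pi p-e)\T Q^{-1}(\Pi p-e)\le2\|\Pi p\|^2/\ql+2e\T r .
\]
Finally, $\nabla\Phi_0(0)=-r$ and convexity give $\Phi_0(0)\le\Phi_0(e)+e\T r$.
Combining these three inequalities proves (d).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:d}]
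The minimum defining $d_\cP$ is attained, because $W(x;w)$ is continuous and
coercive in $w$. As a minimum of uniformly Lipschitz functions, $d_\cP$ is
Lipschitz. The function $h_\cP$ is Lipschitz and vanishes at $x^w$ for
$w\in E_\cP$, so $h_\cP\lesssim d_\cP$.

For the converse, note that $v\mapsto|\one\T v|+\max_{i\sim j}|q_iv_i-q_jv_j|$ is
a seminorm with kernel $E_\cP$, and that $\one\T v=\one\T r$. Hence some
$w\in E_\cP$ satisfies $\|v-w\|\lesssim h_\cP$. For this $w$,
\[
\nu_1\|y-y^w\|\le\|\nabla F(y)-w\|\le\|r\|+\|v-w\|\lesssim h_\cP .
\]
Thus $d_\cP\lesssim\|x-x^w\|\lesssim h_\cP$.

If $L$ is supported in $\cP$, it is block diagonal with balanced blocks, so
$(Qw)\T L=0$ for $w\in E_\cP$. The derivative bound follows from \eqref{e:Wdot}
and (R1), applied with a minimizing $w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gini}]
We have $\dot p=-QLp-\omega$. Since $G_\cP$ is Lipschitz, the term $-\omega$
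contributes at most $C\|\omega\|$. It remains to bound the one-sided derivative in
the direction $-QLp$. The blocks can be treated separately, so assume there is only
one.

Number the buses so that the entries of $p-\vartheta QLp$ are nondecreasing for all
small $\vartheta\ge0$. To do so, sort by $p$ and break ties by $-QLp$. On
nondecreasing vectors,
\[
G_\cP=\sum_i\frac{b_ip_i}{q_i},\qquad
b_i=\sum_{j<i}\frac1{q_j}-\sum_{j>i}\frac1{q_j},\qquad
b_{k+1}-b_k\ge\frac2{\qu}.
\]
The derivative is therefore $-b\T Lp$. Since $\one\T L=0$, summation by parts gives
\[
b\T Lp=\sum_k(b_{k+1}-b_k)\sum_{i>k}(Lp)_i .
\]
Fix $k$ and put $z=\frac12(p_k+p_{k+1})$. By balance,
$(Lp)_i=\sum_ja_{ji}(p_i-z)-\sum_ja_{ij}(p_j-z)$. In the sum over $i>k$, the terms
with $j>k$ cancel. Hence
\[
\sum_{i>k}(Lp)_i=\sum_{j\le k<i}\big(a_{ji}(p_i-z)+a_{ij}(z-p_j)\big)
\ge\tfrac12(p_{k+1}-p_k)\sum_{j\le k<i}(a_{ij}+a_{ji}).
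\]
The right-hand sides are nonnegative and add up over $k$ to $\frac12J_L(p)$. Thus
$b\T Lp\ge J_L(p)/\qu$.
\end{proof}

\end{document}
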